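\documentclass[a4paper,reqno]{amsart}
\usepackage{amssymb}
\usepackage{enumitem}
\newcommand\R{\mathbb R}
\newcommand\cK{\mathcal K}
\newcommand\cS{\mathcal S}
\newcommand\one{\mathbf 1}
\newcommand\eps{\varepsilon}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}
\title[Pressureless gas dynamics with inflow]{Well-posedness of the initial-boundary value problem for 1D pressureless gas dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study pressureless gas dynamics on a half-line or a bounded interval with prescribed inflow. For measure data with bounded or square integrable velocities we prove that there is exactly one entropy solution, provided that a point mass resting on the boundary keeps the momentum it has absorbed. The solution has the semigroup property and, for finite mass, depends continuously on the data. On the half-line it is given by the generalized potentials of Neumann, Oberguggenberger, Sahoo and Sen, corrected by a running maximum. Without this correction the entropy condition can fail. The boundary values are attained whenever no mass rests on the boundary, with no smoothness assumption. We also show that some memory at the boundary is unavoidable: if the resting mass is assigned zero momentum, no continuous semigroup exists, even for constant boundary data.
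\end{abstract}

\maketitle

\section{Introduction}
The subject of this paper is the well-posedness of the pressureless system
\begin{equation}\label{system}
\partial_t\rho+\partial_x(\rho u)=0,\qquad \partial_t(\rho u)+\partial_x(\rho u^2)=0
\end{equation}
on $D=[0,\ell]\cap\R$, where $0<\ell\le\infty$. We prescribe the density $\rho$ and the velocity $u$ initially, and an inflow at the boundary:
\begin{equation}\label{data}
(\rho,u)|_{t=0}=(\rho_0,u_0),\qquad (\rho u,u)|_{x=0}=(\beta_0,u_b).
\end{equation}
If $\ell<\infty$, an inflow $\beta_\ell$ and its velocity are prescribed at $x=\ell$ as well. Otherwise we put $\beta_\ell=0$. Classical boundary data correspond to $\beta_0=\rho_bu_b\,dt$.

Let $\Gamma=(D\times\{0\})\cup(\partial D\times(0,\infty))$, and let $\Gamma_t$ be its part up to time $t$. We regard $\rho_0,\beta_0,\beta_\ell$ as the three pieces of one nonnegative Radon measure $\nu$ on $\Gamma$, and the velocities as one Borel function $\bar u$ on $\Gamma$. We assume only that $\bar u\ge0$ on $\{0\}\times(0,\infty)$, that $\bar u\le0$ on $\{\ell\}\times(0,\infty)$, and that for each $T$ there is $K$ with
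\begin{equation}\label{growth}
\int_{\Gamma_T}(|\bar u|-K)_+^2\,d\nu<\infty .
\end{equation}
This covers bounded velocities with infinite mass, and finite energy with finite mass. Vacuum and the injection of point masses are allowed.

The initial value problem is well understood. Solutions have been obtained as measure and duality solutions \cite{Bouchut,BJ}, from a scalar conservation law \cite{BG}, from generalized potentials \cite{ERS,WHD}, and in Lagrangian coordinates \cite{NS,BGSW,Hynd}. Huang and Wang \cite{HW} proved uniqueness under Oleinik's condition and initial continuity of the energy, and Hynd and Kim \cite{HK} treated unbounded velocities. For absorbing boundaries without inflow, see the theory of Tudorascu as presented in \cite{HT}, and the radial theory in \cite{CHT}. The inflow problem was first studied by Neumann, Oberguggenberger, Sahoo and Sen \cite{NOSS} on the half-line, and then by Sen \cite{Sen} on an interval. Both papers construct solutions for positive, locally bounded densities and bounded velocities. They do not prove uniqueness or stability, and we know of no such result with inflow. It is observed in \cite{NOSS} that the solution constructed there lacks the semigroup property.

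We now describe our notion of solution. As in \cite{NOSS}, mass that reaches the boundary accumulates there. We let it keep its momentum. The unknowns are therefore $\rho$ and the momentum per unit mass $w$, and the velocity is
\begin{equation}\label{uw}
u=w\ \text{ for }0<x<\ell,\qquad u=\max(w,0)\ \text{ at }x=0,\qquad u=\min(w,0)\ \text{ at }x=\ell .
\end{equation}
Note that $uw=u^2$. A \emph{generalized solution} is a Borel family $(\rho_t)_{t\ge0}$ of nonnegative Radon measures on $D$, together with a Borel function $w$, with the following two properties. First, for each $T$ there is $K$ such that $\rho_t([0,T])+\int(|w|-K)_+^2\,d\rho_t$ is bounded for $t\le T$. Second,
\begin{equation}\label{weak}
\int\varphi(\cdot,t)\,w^j\,d\rho_t=\int_{\Gamma_t}\varphi\,\bar u^j\,d\nu+\int_0^t\!\!\int(\partial_t\varphi+u\,\partial_x\varphi)\,w^j\,d\rho_r\,dr
\end{equation}
for $j=0,1$, all $t\ge0$ and all $\varphi\in C^1_c(\R^2)$. In the interior this is \eqref{system}. A generalized solution is an \emph{entropy solution} if it also satisfies:
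\begin{enumerate}
\item[(O)] For every $s\ge0$ and almost every $t>s$,
\[
u(x',t)-u(x,t)\le\frac{x'-x}{t-s}
\]
for $\rho_t\otimes\rho_t$-almost all $x<x'$ with $\rho_t([0,x])>\beta_0((s,t])$ and $\rho_t([x',\ell])>\beta_\ell((s,t])$.
\item[(E)] If $s=0$, or if $s$ is an atom of $\beta_0+\beta_\ell$, then $w(\cdot,t)^2\rho_t\to w(\cdot,s)^2\rho_s$ vaguely as $t\searrow s$.
\end{enumerate}
Vague convergence means convergence against continuous functions of compact support. Condition (O) is Oleinik's inequality for the gas that was already present at time $s$. Without inflow, (O) and (E) take the form used in \cite{HW}.

Our main result, Theorem~\ref{main}, states that \emph{for all data as above there is exactly one entropy solution}. It has the semigroup property. For finite initial mass it satisfies an $L^2$ stability estimate.

On the half-line the solution is explicit. The initial and boundary potentials of \cite{NOSS} extend to measures as
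\begin{align*}
F(x,t)&=\inf_{y\ge0}\int_{[0,y)}[tu_0(\eta)+\eta-x]\,\rho_0(d\eta),\\
G(x,t)&=\inf_{\tau\ge0}\int_{(0,\tau)}[x-u_b(\eta)(t-\eta)]\,\beta_0(d\eta).
\end{align*}
The construction in \cite{NOSS} uses $\min\{F,G\}$. By Theorem~\ref{formula}, the entropy solution has the potential
\begin{equation}\label{J}
\min\{F+J,G\},\qquad J(t)=\max_{0\le s\le t}g(s),\qquad g(s)=G(0,s)-F(0,s).
\end{equation}
The two give the same density as long as $J=\max(g,0)$. The correction matters already for existence. We give piecewise constant data for which the solution of \cite{NOSS} violates the entropy inequality asserted in \cite[Theorem~5.1]{NOSS}. The boundary condition for the mass flux is verified in \cite{NOSS} for $C^1$ velocity and locally Lipschitz density. We verify it, as a limit of averages, with no smoothness (Theorem~\ref{traces}).

The idea of assigning a negative momentum to the boundary is mentioned in \cite[Section~6]{NOSS}, and set aside because momentum would no longer equal mass times velocity. One may therefore ask for a well-posed theory in the variables $(\rho,u)$ alone, with the boundary mass at rest. Theorem~\ref{nogo} shows that there is none.

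The paper is arranged as follows. Section~2 constructs the particle trajectories. Sections~3 and~4 show that they define an entropy solution when the mass is finite. Section~5 proves uniqueness, stability and the representation by \eqref{J}, and removes the restriction on the mass. Section~6 treats the initial and boundary values. Section~7 contains the examples and counterexamples.

\section{Construction of solution}
We label the particles by mass. Put $A=\rho_0(D)\in[0,\infty]$ and
\[
e_0(t)=-\beta_0((0,t]),\qquad e_\ell(t)=A+\beta_\ell((0,t]),\qquad \Lambda_t=(e_0(t),e_\ell(t)).
\]
Let $\Lambda=\R$ if $\ell<\infty$, and $\Lambda=(-\infty,A)$ if $\ell=\infty$. The label $a\in\Lambda$ enters at the position and time
\[
X_0(a)=|\{x\in(0,\ell):\rho_0([0,x])<a\}|,\qquad \theta(a)=\inf\{t\ge0:a\in\Lambda_t\}.
\]
The map $(X_0,\theta)$ carries Lebesgue measure on $\Lambda_t$ to $\nu|_{\Gamma_t}$. We set $v=\bar u(X_0,\theta)$, with $v=0$ where $\theta=\infty$, and
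\[
f(a,t)=v(a)\one_{\Lambda_t}(a),\qquad Q(a)=\int_0^av .
\]
Throughout, $\chi$ is a smooth nonincreasing function with $\chi=1$ on $(-\infty,0]$ and $\chi=0$ on $[1,\infty)$. Statements about $x=0$ have mirror images at $x=\ell<\infty$, which we use without further comment.

We first collect properties of an arbitrary generalized solution. By \eqref{weak}, $\rho_t$ and $w\rho_t$ are vaguely right continuous in $t$.

\begin{lem}\label{balance}
We have $\rho_t(D)=\nu(\Gamma_t)$. If $A<\infty$, then also $\int w\,d\rho_t=\int_{\Gamma_t}\bar u\,d\nu$.
\end{lem}
\begin{proof}
For $\ell<\infty$ take $\varphi=1$ on $D\times[0,t]$. For $\ell=\infty$ take $\varphi_\pm=\chi((x\pm(K+1)t)/R)$, which satisfies
\[
\pm(\partial_t\varphi_\pm+u\,\partial_x\varphi_\pm)\le R^{-1}\|\chi'\|_\infty(|w|-K)_+^2 .
\]
As $R\to\infty$, the two signs give the two inequalities for the mass. If $A<\infty$, then $\int(1+w^2)\,d\rho_t$ is locally bounded in $t$, and the same test functions give the momentum identity.
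\end{proof}

Define
\begin{equation}\label{mX}
m(x,t)=e_0(t)+\rho_t([0,x]),\qquad X(a,t)=|\{x\in(0,\ell):m(x,t)<a\}| .
\end{equation}
Then $X(\cdot,t):\Lambda\to D$ is nondecreasing and carries Lebesgue measure on $\Lambda_t$ to $\rho_t$. We write $W(a,t)=w(X(a,t),t)$ for $a\in\Lambda_t$.

\begin{lem}\label{traj}
After changing $X(\cdot,t)$ at its jumps only, the following holds for almost every $a$. The function $X(a,\cdot)$ is locally absolutely continuous and equals $X_0(a)$ for $t\le\theta(a)$. Its derivative $V(a,t)$ equals $u(X(a,t),t)$ for almost all $t>\theta(a)$. Moreover, for almost all $t$, we have $u=0$ at every atom of $\rho_t$ in $\partial D$.
\end{lem}
\begin{proof}
Fix $T$ and put $\hat\rho_t=\rho_t+\beta_0((t,T])\delta_0+\beta_\ell((t,T])\delta_\ell$ for $t\le T$. By \eqref{weak}, this family is vaguely continuous and satisfies $\partial_t\hat\rho+\partial_x(\hat u\hat\rho)=0$ on $\R\times(0,T)$, where $\hat u\hat\rho=u\rho$. Its quantile function is $X(\cdot,t)|_{\Lambda_T}$. In particular, $X(a,\cdot)$ is bounded on $[0,T]$.

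The function $\hat m=e_0(T)+\hat\rho_t((-\infty,x])$ is locally of bounded variation, with $(\partial_x\hat m,\partial_t\hat m)=(1,-\hat u)\hat\rho_t\,dt$. Let $E_a=\{\hat m>a\}$. The coarea formula \cite[Theorem~3.40]{AFP} states that
\[
\nabla\hat m=\int\nabla\one_{E_a}\,da,\qquad |\nabla\hat m|=\int|\nabla\one_{E_a}|\,da .
\]
Hence $\nabla\one_{E_a}$ has the direction $(1,-\hat u)$ for almost every $a$. Since $\partial_x\one_{E_a}=\delta_{X(a,t)}\,dt$, it follows that $\partial_t\one_{E_a}=-\hat u\,\delta_{X(a,t)}\,dt$. Integration in $x$ gives $\partial_tX=\hat u(X,t)$ in the sense of distributions. By vague continuity, the continuous representative lies between $X(a-,t)$ and $X(a+,t)$ for every $t$.

An absolutely continuous function has derivative zero almost everywhere on a level set. Thus $\hat u\hat\rho_t=u\rho_t$ vanishes on $\partial D$ for almost all $t$. In the interior, $\hat u=u$.
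\end{proof}

The next lemma says that mass arriving at the boundary brings no inward momentum with it.

\begin{lem}\label{impact}
Let $s>0$, $M=\rho_s(\{0\})$ and $\kappa=\beta_0(\{s\})$. Then $M\ge\kappa$ and $w(0,s)M\le u_b(s)\kappa$, with equality in the latter if $M=\kappa$.
\end{lem}
\begin{proof}
Lemma~\ref{traj} gives $M\ge\kappa$. Let $\chi_\eps=\chi(\cdot/\eps)$ with $\eps<\min(s,\ell)$. We have $\chi_\eps'uw\le0$, and $u\ge w$ on $[0,\ell)$. Hence \eqref{weak} gives, for $s-\eps<r<s$,
\[
\int\chi_\eps w\,d\rho_s-\int_{(s-\eps,s]}u_b\,d\beta_0\le\int\chi_\eps u\,d\rho_r .
\]
With $\Phi_\eps(x)=\eps^{-1}\int_0^x\chi_\eps$, the mean of the right side over $r$ is
\[
\int\big[\Phi_\eps(X(a,s))-\Phi_\eps(X(a,s-\eps))\big]\,da .
\]
The integrand is at most $1$, and it is positive only if $X(a,s)>0$ and $X(a,s-\eps)<\eps$. The trajectories are ordered and continuous, so the measure of these labels tends to zero with $\eps$. This proves the inequality.

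Next, $\int\chi_\eps w^j\,d\rho_r\to\int\chi_\eps w^j\,d\rho_s-u_b(s)^j\kappa$ as $r\nearrow s$, for $j=0,1$. The Cauchy--Schwarz inequality and the local energy bound give
\[
\Big|\int\chi_\eps w\,d\rho_s-u_b(s)\kappa\Big|^2\le C\Big(\int\chi_\eps\,d\rho_s-\kappa\Big).
\]
Letting $\eps\to0$ settles the case $M=\kappa$.
\end{proof}

We also need a standard convergence criterion; compare \cite[Theorem~5.4.4]{AGS}.

\begin{lem}\label{strong}
Let $N_n$ be intervals whose end points converge to those of $N$. Let $Y_n:N_n\to\R^d$ and $Y:N\to\R^d$ carry Lebesgue measure to Radon measures $\lambda_n$ and $\lambda$. Suppose that $Y_n\to Y$ almost everywhere and that $h_n^j\lambda_n\to h^j\lambda$ vaguely for $j=0,1,2$. Then $(\varphi h_n)(Y_n)\one_{N_n}\to(\varphi h)(Y)\one_N$ in $L^2(\R)$ for every $\varphi\in C_c(\R^d)$.
\end{lem}
\begin{proof}
For $k\in C_c(\R^d)$ we have $\int\varphi^2(h_n-k)^2\,d\lambda_n\to\int\varphi^2(h-k)^2\,d\lambda$, and $k$ can be chosen to make the limit arbitrarily small. The functions $(\varphi k)(Y_n)\one_{N_n}$ converge almost everywhere, and their $L^2$ norms converge to the norm of the limit. Hence they converge in $L^2$.
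\end{proof}

For the rest of this section let $A<\infty$. We construct the trajectories from a variational inequality on a set of monotone maps, as is done for the initial value problem in \cite{Brenier,NS,BGSW}. Let $\cK$ be the set of nondecreasing $Z:\Lambda\to D$ with $Z-X_0\in L^2(\Lambda)$.

\begin{definition}
A \emph{flow} is a map $X:[0,\infty)\to\cK$, locally Lipschitz for the $L^2$ distance, such that $X(a,t)=X_0(a)$ for $t\le\theta(a)$, and such that $V=\partial_tX$ satisfies, for almost every $t$,
\begin{equation}\label{VI}
\int_\Lambda(f-V)(Z-X)\,da\le0\qquad\text{for all }Z\in\cK .
\end{equation}
\end{definition}

To compare two sets of data we may translate the labels of one of them. For $\ell=\infty$ we do this so that the sets $\Lambda$ agree.

\begin{lem}\label{contraction}
{\rm(i)} Flows $X,\tilde X$ for two sets of data satisfy
\begin{equation}\label{stab}
\|X(t)-\tilde X(t)\|_{L^2}\le\|X_0-\tilde X_0\|_{L^2}+\int_0^t\|f(r)-\tilde f(r)\|_{L^2}\,dr .
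\end{equation}

{\rm(ii)} For $Z\in\cK$ let $m_Z(x)=\sup\{a:Z(a)\le x\}$. Inequality \eqref{VI} holds at time $t$ if $f-V$ has a primitive $\pi\ge0$ in $a$ with $\pi(m_{X(t)}(x))=0$ for all $x\in(0,\ell)$.
\end{lem}
\begin{proof}
(i) We may assume $X_0-\tilde X_0\in L^2$. Use each flow as $Z$ in the inequality for the other and add. This gives $\frac12\frac d{dt}\|X-\tilde X\|^2\le\|f-\tilde f\|\,\|X-\tilde X\|$.

(ii) Write $Z-X=\int_0^\ell(\one_{\{Z>x\}}-\one_{\{X>x\}})\,dx$. By Fubini's theorem the left side of \eqref{VI} equals $\int_0^\ell[\pi(m_{X(t)}(x))-\pi(m_Z(x))]\,dx\le0$.
\end{proof}

Call the data \emph{discrete} if $\nu$ is a locally finite sum of atoms and $\bar u\ne0$ at only finitely many of them in each $\Gamma_T$. The concavity argument in the next proof follows \cite{Hynd}.

\begin{lem}\label{particles}
Discrete data have a flow which is constant in $a$ on the labels of each atom of $\nu$. For every $s\ge0$ and almost all $a<b$ in $\Lambda_s$,
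\begin{equation}\label{ratio}
t\mapsto\frac{X(b,t)-X(a,t)}{t-s}\quad\text{is nonincreasing on }(s,\infty).
\end{equation}
\end{lem}
\begin{proof}
Regard each atom as a particle. Particles that have entered and occupy the same point form a cluster. Let $w$ be the mean of $v$ over its labels, and move the cluster with the velocity \eqref{uw}. Velocities change only at \emph{events}: injections, collisions and arrivals at $\partial D$. In bounded time the speeds are bounded, so only finitely many particles move. Clusters never split, and a cluster on $\partial D$ can leave only at an injection. Hence the events are locally finite. Clearly $\|V\|_{L^2}\le\|f\|_{L^2}$.

Between events, define $\pi$ on the labels $(e,b)$ of a cluster by
\[
\pi(a)=\int_a^b(V-v)\ \text{ unless it rests at }\ell,\qquad
\pi(a)=\int_e^a(v-V)\ \text{ unless it rests at }0 .
\]
The two expressions agree for an interior cluster. Extended by constants outside $\Lambda_t$, $\pi$ is a primitive of $f-V$, and it vanishes at $m_{X(t)}(x)$ for $0<x<\ell$. We show $\pi\ge0$ by induction over the events. It holds initially, because each cluster is a single particle.

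At an interior collision the old velocity $V^-$ is nonincreasing on $(e,b)$ and $V$ is its mean. At an event at $x=0$ we have $V^-\le0\le V$ on the old labels. In both cases, for an old label $a$,
\[
\pi(a)\ge\int_a^b(V^--v)=\pi^-(a)\ge0 .
\]
On a particle just injected at $x=0$, $\pi$ is affine. It is nonnegative at the right end, and $\pi(e)=(b-e)(w_+-w)\ge0$. Thus $X$ is a flow by Lemma~\ref{contraction}(ii).

Finally, take two consecutive particles that have entered by time $s$. While they are apart, the left one is the last member of its cluster and is not at $\ell$. By the description above, no event lowers its velocity. Likewise no event raises the velocity of the right one. Their distance is therefore concave until it vanishes, and zero afterwards. This gives \eqref{ratio} for consecutive particles, and summation gives the general case.
\end{proof}

\begin{theorem}\label{flow}
If $A<\infty$, there is exactly one flow. It satisfies \eqref{ratio} and is constant in $a$ on the labels of each atom of $\nu$.
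\end{theorem}
\begin{proof}
Uniqueness follows from \eqref{stab}. For existence, replace $X_0$ on $(0,A)$ by $X_0^n=\lfloor nX_0\rfloor/n$, and $\theta$ by $\theta^n=\lceil n\theta\rceil/n$. Let $v^n$ be the mean of $v$ on each level set of $(X_0^n,\theta^n)$, except that $v^n=0$ where $X_0^n\ge n$ or $\theta^n=\infty$. These are discrete data, and each atom of $\nu$ lies within one particle.

Approximating $\bar u$ in $L^2(\nu|_{\Gamma_T})$ by continuous functions of compact support shows that $v^n\to v$ in $L^2(\Lambda_T)$ for every integer $T$. Hence $f^n\to f$ in $L^1(0,T;L^2)$. Also $X_0^n-X_0\to0$ in $L^2$. By \eqref{stab} the flows $X^n$ converge in $L^2$, locally uniformly in time, and their derivatives converge weakly in $L^2(\Lambda\times(0,T))$.

So \eqref{VI}, integrated against a nonnegative function of $t$, passes to the limit for each $Z$. As $\cK$ is separable, the limit is a flow. The remaining properties pass to the limit too; for \eqref{ratio}, apply Lemma~\ref{particles} with $s+1/n$ in place of $s$.
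\end{proof}

\section{Existence of generalized solution}
Let $A<\infty$ and let $X$ be the flow. Define $\rho$ and $w$ by
\begin{equation}\label{defsol}
\int\varphi\,w^j\,d\rho_t=\int_{\Lambda_t}\varphi(X(a,t))\,v(a)^j\,da,\qquad j=0,1,\quad\varphi\in C_c(\R).
\end{equation}
Thus $W(\cdot,t)$ is the conditional mean of $v$ on $\Lambda_t$ given $X(\cdot,t)$. Differentiation of measures provides a version of $w$ that is Borel in $(x,t)$. Let $u$ be given by \eqref{uw}.

\begin{lem}\label{Vu}
For almost every $t$ we have $V=u(X,t)$ almost everywhere on $\Lambda_t$.
\end{lem}
\begin{proof}
Fix $t>0$ at which $X$ is differentiable in $L^2$ and \eqref{VI} holds. Since $X(t+h)\in\cK$ for both signs of $h$, the derivative $V$ is constant on each interval where $X$ is constant, and it vanishes where $X\in\partial D$. So $V=\tilde u(X)$ for a Borel function $\tilde u$ that vanishes on $\partial D$.

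Let $\varphi\in C_c^1(\R)$ with $\varphi(0)\ge0$, and $\varphi(\ell)\le0$ if $\ell<\infty$. Then $X+\eps\varphi(X)\one_{\Lambda_t}\in\cK$ for small $\eps>0$, and \eqref{VI} gives $\int\varphi\,(w-\tilde u)\,d\rho_t\le0$. Therefore $w=\tilde u$ in the interior, $w\le0$ at an atom in $0$, and $w\ge0$ at an atom in $\ell$. This means $u=\tilde u$.
\end{proof}

\begin{theorem}\label{exist}
The pair \eqref{defsol} is a generalized solution, and the map \eqref{mX} associated with it is the flow.
\end{theorem}
\begin{proof}
Jensen's inequality gives $\int w^2\,d\rho_t\le\int_{\Gamma_t}\bar u^2\,d\nu$. By Lemma~\ref{Vu}, for almost every $a\in\Lambda_t$,
\[
\varphi(X(a,t),t)=\varphi(X_0(a),\theta(a))+\int_{\theta(a)}^t(\partial_t\varphi+u\,\partial_x\varphi)(X(a,r),r)\,dr .
\]
Multiply by $v(a)^j$ and integrate over $\Lambda_t$ to obtain \eqref{weak}. The last assertion holds because the flow is nondecreasing in $a$ and equals $X_0$ outside $\Lambda_t$.
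\end{proof}

\section{Entropy condition}
We first express (O) in terms of trajectories.

\begin{lem}\label{Olag}
A generalized solution satisfies {\rm(O)} if and only if it satisfies \eqref{ratio} for every $s\ge0$ and almost all $a<b$ in $\Lambda_s$.
\end{lem}
\begin{proof}
Up to $\rho_t\otimes\rho_t$-null sets, the pairs $x<x'$ admitted in (O) are the pairs $X(a,t)<X(b,t)$ with $a,b\in\Lambda_s$. An atom occurring in such a pair has a set of labels in $\Lambda_s$ of positive measure. By Lemma~\ref{traj}, (O) therefore means that
\begin{equation}\label{OV}
V(b,t)-V(a,t)\le\frac{X(b,t)-X(a,t)}{t-s}
\end{equation}
for almost all $a<b$ in $\Lambda_s$ and $t>s$. This is the differentiated form of \eqref{ratio}.
\end{proof}

\begin{lem}\label{sticky}
Let $X$ be the flow and $0\le s<t$. Then $X(\cdot,t)$ is constant on every open interval in $\Lambda_s$ on which $X(\cdot,s)$ is constant.
\end{lem}
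\begin{proof}
Labels from one atom of $\nu$ stay together by Theorem~\ref{flow}. This settles $s=0$. Labels that lie in $\Lambda_r$ for some $r<s$ and are together at time $s$ stay together by \eqref{ratio}.

It remains to treat an atom injected at $(0,s)$, with labels $(e_0(s),c)$, that meets older labels $(c,b)$ there, where $b=m(0,s)>c$. Each of the two groups stays together. Suppose that they are apart at time $t$. By \eqref{ratio} they are apart throughout $(s,t]$. At those times $Z=X-\eps\one_{(c,b)}$ belongs to $\cK$ for small $\eps>0$. Then \eqref{VI}, \eqref{defsol} and Lemma~\ref{impact} give
\[
\int_c^bV\,da\le\int_c^bv\,da=w(0,s)\rho_s(\{0\})-u_b(s)\beta_0(\{s\})\le0 .
\]
So the older group is still at $x=0$ at time $t$, a contradiction.
\end{proof}

\begin{theorem}\label{entropy}
The pair \eqref{defsol} is an entropy solution, and the convergence in {\rm(E)} holds for every $s\ge0$. For convex $H\ge0$ and $s<t$,
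\begin{equation}\label{convex}
\int H(w)\,d\rho_t\le\int H(w)\,d\rho_s+\int_{\Gamma_t\setminus\Gamma_s}H(\bar u)\,d\nu .
\end{equation}
\end{theorem}
\begin{proof}
Condition (O) follows from Theorem~\ref{flow} and Lemma~\ref{Olag}. By Lemma~\ref{sticky}, $X(\cdot,t)$ is a function of $X(\cdot,s)$ on $\Lambda_s$. Hence $W(\cdot,t)$ is also the conditional mean of $W(\cdot,s)\one_{\Lambda_s}+v\one_{\Lambda_t\setminus\Lambda_s}$ given $X(\cdot,t)$. Jensen's inequality gives \eqref{convex}.

In particular, $\limsup_{t\searrow s}\int w^2\,d\rho_t\le\int w^2\,d\rho_s$. For continuous $0\le\varphi\le1$ we have
\[
\int\varphi w^2\,d\rho_t=\sup_{h\in C_c(\R)}\int\varphi\,(2hw-h^2)\,d\rho_t ,
\]
so this quantity is lower semicontinuous as $t\searrow s$. Applying this to $\varphi$ and to $1-\varphi$ proves (E).
\end{proof}

\section{Uniqueness and stability}
Now let $(\rho,w)$ be any entropy solution, with $A\le\infty$. We shall verify the criterion of Lemma~\ref{contraction}(ii). Put $I(t)=-w(0,t)\rho_t(\{0\})$ and
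\begin{gather*}
\pi(a,t)=I(t)+\int_{-\infty}^a(f-V)\,db,\qquad \bar\pi(a,t)=\int_{e_0(t)}^a(v-W)\,db,\\
\Psi(a,t)=\int_{-\infty}^aX(b,t)\,db+\int_0^t\big[Q(e_0(r))-I(r)\big]\,dr .
\end{gather*}
A label $c\in\Lambda_t$ is a \emph{cut} at time $t$ if $X(a,t)<X(b,t)$ whenever $a<c<b$. For $0<x<\ell$, the label $m(x,t)$ is a cut or an end point of $\Lambda_t$.

Call $t>0$ \emph{regular} if the following conditions hold, as they do for almost every $t$. The time $t$ is not an atom of $\beta_0+\beta_\ell$. It is a Lebesgue point of $I$, and of $r\mapsto V(\cdot,r)\in L^1(-\infty,a)$ for all $a\in\Lambda$. Finally, at time $t$ we have $V=u(X,t)$ almost everywhere on $\Lambda_t$, and $V=0$ almost everywhere on $\{X\in\partial D\}$.

At a regular time, $W-V$ vanishes where $0<X<\ell$ and is nonnegative where $X=\ell$. Where $X=0$ it is nonpositive, with integral $-I$. Consequently $I\ge0$ and, for $a\in\Lambda_t$,
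\begin{equation}\label{pirel}
\partial_t\Psi(a,t)=Q(a)-\pi(a,t),\qquad \pi(a,t)\ge\bar\pi(a,t)\ \text{ with equality at cuts}.
\end{equation}
If $A<\infty$, Lemma~\ref{balance} gives
\begin{equation}\label{top}
\bar\pi(e_\ell(t),t)=0,\qquad \pi(e_\ell(t),t)=w(\ell,t)\rho_t(\{\ell\}).
\end{equation}
The first identity holds for all $t$. The second holds at regular times, and its right side is zero for $\ell=\infty$.

\begin{lem}\label{concave}
For every $a\in\Lambda$, the function $\Psi(a,\cdot)$ is continuous and concave on $[0,\infty)$.
\end{lem}
\begin{proof}
Continuity follows from Lemma~\ref{traj}. On $(0,\ell)\times(0,\infty)$ consider
\[
\mu(x,t)=\int_0^t\big[Q(e_0)-I\big]\,dr-\int_0^xm(\xi,t)\,d\xi,\qquad q(x,t)=Q(e_0(t))+\int_{[0,x]}w\,d\rho_t .
\]
Note that $Q(e_0(t))=-\int_{(0,t]}u_b\,d\beta_0$. The mass equation gives $\partial_t\mu=q$ in the sense of distributions. The momentum equation, tested with $\int_x^\infty\psi(\xi,t)\,d\xi$ for $\psi$ supported in the interior, gives $\partial_tq=-u^2\rho$. The Hessian of $\mu$ is thus $-(1,-u)\otimes(1,-u)\,\rho\le0$, and the continuous function $\mu$ is concave. Since $m$ is nondecreasing in $x$,
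\[
\int_{-\infty}^aX\,db=\int_0^\ell(a-m)_+\,d\xi=\sup_{0<x<\ell}\int_0^x(a-m)\,d\xi .
\]
So $\Psi(a,t)=\sup_x[\mu(x,t)+ax]$. A partial supremum of a jointly concave function is concave.
\end{proof}

The next lemma shows that no momentum passes through a cut.

\begin{lem}\label{cut}
Let $c$ be a cut at a time $t>\theta(c)$. Then $c$ is a cut at all times in $(\theta(c),t]$, and $\Psi(c,\cdot)$ is affine on $[\theta(c),t]$.
\end{lem}
\begin{proof}
The first assertion follows from \eqref{ratio}. Fix $\theta(c)<s<t_0<t$ and an open interval $N\ni c$ with compact closure in $\Lambda_s$. Average \eqref{OV} over a small interval of labels to the left of $N$, and over one to the right. Together with the local energy bound this gives $|V|\le C$ almost everywhere on $N\times(t_0,t)$.

For almost all $a<c<b$ in $N$ we may argue as follows. Put
\[
d=\frac{X(b,t)-X(a,t)}{t-s}>0,\qquad \varphi(x,r)=1-\chi\Big(\frac{X(b,r)-x}{d\,(r-s)}\Big),\quad t_0\le r\le t .
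\]
Then $\varphi=0$ for $x\ge X(b,r)$. By \eqref{ratio}, $\varphi=1$ for $x\le X(a,r)$, and $r\mapsto\varphi(X(a',r),r)$ is nonincreasing for almost every $a'\in(a,b)$. Mollifying $X(b,\cdot)$ shows that $\varphi$ may be used in \eqref{weak} between two times in $[t_0,t]$. Thus $p(r)=Q(e_0(r))+\int\varphi w\,d\rho_r$ is absolutely continuous, with
\[
p'(r)=\int_a^bW(a',r)\,\frac d{dr}\varphi(X(a',r),r)\,da' .
\]
The integrand vanishes unless $X(a,r)<X(a',r)<X(b,r)$, and there $W=V$. Since $\varphi$ decreases by at most $1$ along each trajectory, the oscillation of $p$ is at most $C(b-a)$. On the other hand, for almost every $r$,
\[
|p(r)-\partial_t\Psi(c,r)|=\Big|\int_a^b\big(\varphi(X,r)-\one_{\{a'<c\}}\big)V\,da'\Big|\le C(b-a).
\]
Letting $a,b\to c$ shows that $\partial_t\Psi(c,\cdot)$ is almost everywhere constant on $(t_0,t)$. Now let $t_0\searrow\theta(c)$.
\end{proof}

\begin{lem}\label{key}
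At every regular time $t$ we have $\pi\ge0$. Moreover, $\pi$ vanishes at all cuts and at $m(x,t)$ for all $x\in(0,\ell)$.
\end{lem}
\begin{proof}
Let $a\in\Lambda_t$ and $s=\theta(a)$. Then $s<t$, because $t$ is regular. By \eqref{pirel} and Lemmas~\ref{concave} and~\ref{cut}, $\pi(a,\cdot)$ is nondecreasing along the regular times in $(s,t]$. If $a$ is a cut at time $t$, it is constant there and equals $\bar\pi(a,\cdot)$. We therefore show that $L=\lim_{r\searrow s}\bar\pi(a,r)$ exists, is nonnegative, and is zero if $a$ is a cut at time $t$.

\emph{Case 1: $a\notin\Lambda_s$.} Then $a=e_0(s)$, or $\ell<\infty$ and $a=e_\ell(s)$. Up to its sign, $\bar\pi(a,r)$ is the integral of $v-W$ over $(e_0(r),a)$ or, by \eqref{top}, over $(a,e_\ell(r))$. The length of the relevant interval tends to zero, so the energy bound gives $L=0$.

\emph{Case 2: $a\in\Lambda_s$.} Then $s=0$ or $s$ is an atom of $\beta_0+\beta_\ell$. By (E) and Lemma~\ref{strong},
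\begin{equation}\label{Wconv}
W(\cdot,r)\one_{\Lambda_r}\to W(\cdot,s)\one_{\Lambda_s}\quad\text{in }L^2(-\infty,b)\text{ for all }b\in\Lambda_s .
\end{equation}
Hence $L=\bar\pi(a,s)$. For $s=0$ this is zero, since $W(\cdot,0)=v$. For $s>0$ we may assume by symmetry that $e_0(s)<a\le e_0(s-)$. Then
\[
L=(a-e_0(s))\,(u_b(s)-w(0,s)).
\]
By Lemma~\ref{impact} and $u_b\ge0$ we have $L\ge0$, and $L=0$ if $\rho_s(\{0\})=\beta_0(\{s\})$.

If instead $\rho_s(\{0\})>\beta_0(\{s\})$, we claim that $a$ is not a cut at time $t$. Choose $\delta>0$ with $[a-\delta,a+\delta]\subset(e_0(s),m(0,s))$. Shortly after $s$ these labels are not at $\ell$, so $W\le V\le W_+$ on them. As $X\ge0$, \eqref{Wconv} implies that $X(\cdot,r)/(r-s)$ converges in $L^2(a-\delta,a+\delta)$ to the constant $w(0,s)_+$. Thus
\[
\Delta(r)=\Psi(a+\delta,r)-2\Psi(a,r)+\Psi(a-\delta,r)=\int_a^{a+\delta}X\,db-\int_{a-\delta}^aX\,db
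\]
is $o(r-s)$. If $a$ were a cut at time $t$, then $\Delta$ would be concave on $[s,t]$ by Lemmas~\ref{concave} and~\ref{cut}, so $\Delta(t)\le0$. But $\Delta(t)>0$ at a cut. This proves the claim.

Outside $\Lambda_t$ the continuous function $\pi(\cdot,t)$ is locally constant, so it is nonnegative everywhere. If $m(x,t)$ is an end point of $\Lambda_t$, there is no atom at the corresponding end of $D$. Then $\pi(m(x,t),t)=0$ by the definition of $I$ or by \eqref{top}.
\end{proof}

We can now identify the solution on the half-line. In terms of labels,
\begin{equation}\label{FG}
\begin{aligned}
F(x,t)&=\inf_{0\le a\le A}\int_0^a(X_0+tv-x)\,db,\\
G(x,t)&=\inf_{a\le0}\int_a^0\big(x-v\,(t-\theta)_+\big)\,db .
\end{aligned}
\end{equation}
Indeed, these integrals are affine in $a$ on the labels of an atom, and labels with $\theta>t$ cannot lower $G$. If $A=\infty$, then $X_0(a)\to\infty$ and $v\ge-K-1-(|v|-K)_+^2$. By \eqref{growth}, the first integral then tends to $+\infty$ with $a$, uniformly for bounded $x$ and $t$. So, locally in $(x,t)$, both infima may be restricted to bounded sets of labels. In particular, $F$ and $G$ are continuous.

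\begin{theorem}\label{formula}
Let $\ell=\infty$ and let $J$ be given by \eqref{J}. Every entropy solution satisfies $I=J'$ almost everywhere and, for all $x,t\ge0$,
\begin{equation}\label{rep}
-\int_0^xm(\xi,t)\,d\xi=\min\{F(x,t)+J(t),\,G(x,t)\}-G(0,t).
\end{equation}
\end{theorem}
\begin{proof}
Put $\hat J(t)=\int_0^tI\,dr$ and
\[
P(a,t)=\int_{-\infty}^aX\,db,\qquad P_0(a,t)=\int_{-\infty}^a\big(X_0+v\,(t-\theta)_+\big)\,db .
\]
Then $P(a,t)=P_0(a,t)+\int_0^t[I(r)-\pi(a,r)]\,dr$. Fix $x>0$ and a regular $t$, and let $c=m(x,t)$. The function $P(a,t)-ax$ attains its minimum $-\int_0^xm\,d\xi$ at $a=c$.

For $a\ge0$, Lemma~\ref{key} gives $P\le P_0+\hat J$. If $c>0$, equality holds at $a=c$. Indeed, either $c$ is a cut at all times in $(0,t]$, or $c=A$ and \eqref{top} applies.

For $a\le0$ we claim that $P\le P_0$, with equality at $a=c$ if $c\le0$. Let $r<t$ be regular. If $I(r)=0$, then $I-\pi\le0$. Suppose that $I(r)>0$, and let $b=m(0,r)$. Letting $x\searrow0$ in Lemma~\ref{key} gives $\pi(b,r)=0$, that is, $\int_{e_0(r)}^bv=-I(r)<0$. Since $v\ge0$ on negative labels,
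\begin{equation}\label{Ipos}
I(r)>0\quad\Longrightarrow\quad m(0,r)>0 .
\end{equation}
In this case $V=0$ on negative labels, so $I-\pi(a,r)=-\int_{-\infty}^af\le0$. This proves $P\le P_0$. Now let $c\le0$. If $c\le e_0(r)$, then $\pi(c,r)=I(r)$. Otherwise $c$ is a cut at time $r$, or $c=A=0$. Then $\pi(c,r)=0$ and $m(0,r)\le c$, so $I(r)=0$ by \eqref{Ipos}. The claim follows.

In view of \eqref{FG} and $G(0,t)=-P_0(0,t)$, we have proved \eqref{rep} with $\hat J$ in place of $J$. It extends to all $x,t\ge0$ by continuity, and $x=0$ gives $\hat J\ge g$. At a regular time with $I>0$ we have $c>0$ for every $x$. The minimum is then $F+\hat J$, and so $\hat J=g$.

We conclude by Skorokhod's argument \cite{Sk}. Since $\hat J$ is nondecreasing, $\hat J\ge J$. On each component of $\{\hat J>J\}$ we have $I=0$ almost everywhere, so $\hat J-J$ is nonincreasing there. As $\hat J(0)=J(0)=0$, this set is empty.
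\end{proof}

\begin{theorem}\label{main}
Let $0<\ell\le\infty$. For all data as in Section~1 there is exactly one entropy solution. Uniqueness refers to $\rho_t$ and $w\rho_t$ for every $t$, and it also holds on bounded time intervals. Moreover:
\begin{enumerate}[label={\rm(\roman*)}]
\item For every $s\ge0$, the solution after time $s$ is the entropy solution with initial data $(\rho_s,w(\cdot,s))$ and the remaining boundary data.
\item Two solutions with finite initial masses satisfy \eqref{stab}.
\item Let $\nu_n,\nu$ be supported in a common compact set, and let $\bar u_n^j\nu_n\to\bar u^j\nu$ vaguely for $j=0,1,2$. Then $\rho^n_t\to\rho_t$ and $w_n\rho_t^n\to w\rho_t$ vaguely at every $t>0$ that is not an atom of $\beta_0+\beta_\ell$.
\end{enumerate}
\end{theorem}
\begin{proof}
The density determines $u\rho=-\partial_tm$. Since $uw=u^2$, identity \eqref{weak} with $j=1$ and $\varphi$ independent of time then determines $w\rho_t$ for every $t$. This argument also works on any set $[0,R)\times[0,T]$.

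Let $A<\infty$. Existence is Theorem~\ref{entropy}. By Lemmas~\ref{traj}, \ref{key} and~\ref{contraction}(ii), the map $X$ of any entropy solution is a flow. This proves uniqueness and (ii).

Let $A=\infty$, so that $\ell=\infty$. Uniqueness follows from Theorem~\ref{formula}. For existence, restrict $\rho_0$ to $[0,n]$. By the remark after \eqref{FG}, this does not change $F$, $G$ or $J$ on $[0,R]^2$ once $n$ is large. By \eqref{rep}, the corresponding solutions are then independent of $n$ on $[0,R)\times[0,R]$. Their limit satisfies \eqref{weak}, (O), and (E) for every $s$, since these conditions can be checked on bounded sets. It satisfies the required bound by \eqref{convex} with $H=(|\cdot|-K)_+^2$.

None of the uniqueness arguments uses the solution beyond a given time interval. For (i), note that \eqref{weak} and (O) are inherited by the restarted solution, and that (E) holds at $s$.

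For (iii), translate the labels so that the intervals $\{\theta_n<\infty\}$ and $\{\theta<\infty\}$ have the same right end point. The maps $(X_0^n,\theta_n)$ are quantile functions along the curve $\Gamma$, so they converge almost everywhere to $(X_0,\theta)$ on $\{\theta<\infty\}$. Hence $X_0^n-X_0\to0$ in $L^2$, and $v_n\to v$ in $L^2$ by Lemma~\ref{strong}. Therefore $f_n(t)\to f(t)$ and $\one_{\Lambda_t^n}\to\one_{\Lambda_t}$ in $L^2$ at the stated times. Now use \eqref{stab} and \eqref{defsol}.
\end{proof}

\section{Verification of initial and boundary condition}
By \eqref{weak} and (E), the initial data are attained in the sense that $w^j\rho_t\to u_0^j\rho_0$ vaguely for $j=0,1,2$. We turn to the boundary. The fluxes of mass and momentum through the line $x=\eps$ are the distributions $-\partial_tm(\eps,\cdot)$ and $-\partial_tq(\eps,\cdot)$, with $q$ as in Lemma~\ref{concave}.

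\begin{lem}
Let $M(t)=\rho_t(\{0\})$. As $\eps\searrow0$, the two fluxes converge to $\beta_0-M'$ and $u_b\beta_0+I'$ in the sense of distributions. On an open time interval where $M=0$ they thus converge to the prescribed fluxes.
\end{lem}
\begin{proof}
We have $m(\eps,t)\to e_0(t)+M(t)$ and $q(\eps,t)\to Q(e_0(t))-I(t)$, pointwise and locally boundedly. Moreover, $I=0$ where $M=0$.
\end{proof}

For classical inflow data on the half-line there is an alternative at almost every single time.

\begin{theorem}\label{traces}
Let $\ell=\infty$ and $\beta_0=\rho_bu_b\,dt$ with measurable $\rho_b,u_b>0$. For $t>0$, mass rests on the boundary if and only if $J(t)=g(t)$. At almost every other time,
\[
\lim_{x\searrow0}\frac{\rho_t([0,x])}{x}=\rho_b(t),\qquad
\lim_{x\searrow0}\frac1x\int_{[0,x]}u\,d\rho_t=\rho_b(t)u_b(t),
\]
and $u(x,t)\to u_b(t)$ as $x\searrow0$ outside a $\rho_t$-null set. If $A<\infty$, then for almost every $t$
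\[
\int u\,d\rho_t=\int u_0\,d\rho_0+\int_0^t\rho_bu_b^2\,d\eta+J'(t),
\]
where $J'\ge0$, and $J'=0$ when no mass rests on the boundary.
\end{theorem}
\begin{proof}
The last assertion follows from Lemma~\ref{balance} and $I=J'$.

Suppose that $J(t)=g(t)$. Since $F$ is nonincreasing and $G$ is nondecreasing in $x$, the minimum in \eqref{rep} is $F+J$. So $m\ge0$, and $\rho_t(\{0\})\ge-e_0(t)>0$.

Suppose that $J(t)>g(t)$. Then the minimum is $G$ for small $x$. Wherever $G(\cdot,t)$ is differentiable, it follows that $m(x,t)=e_0(t-h)$, where $h\in[0,t]$ minimizes
\[
\int_{t-h}^t[u_b(\eta)(t-\eta)-x]\,\rho_b(\eta)u_b(\eta)\,d\eta .
\]
For $x=0$ the only minimizer is $h=0$. Hence $h\to0$ with $x$, and $\rho_t(\{0\})=0$.

Let $t$ also be regular and a Lebesgue point of $\rho_bu_b$ and $\rho_bu_b^2$. Then the last integral equals
\[
\rho_b(t)u_b(t)\big[\tfrac12u_b(t)h^2-xh\big]+o(h^2+xh).
\]
Its minimum is nonpositive, so $h=O(x)$. Comparison with the value at $x/u_b(t)$ then gives $h=x/u_b(t)+o(x)$. Define $h(x)$ for all small $x$ by $m(x,t)=e_0(t-h(x))$. By monotonicity it has the same asymptotics. Since $I(t)=0$ and $\pi(m(x,t),t)=0$,
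\[
\rho_t([0,x])=\int_{t-h(x)}^t\rho_bu_b\,d\eta,\qquad \int_{[0,x]}u\,d\rho_t=\int_{t-h(x)}^t\rho_bu_b^2\,d\eta .
\]
This proves the first two limits.

Finally, use (O) with all rational $s$. For almost every $t$ it gives $u(x',t)-u(x,t)\le(x'-x)/h(x)$ for $\rho_t\otimes\rho_t$-almost all small $x<x'$. Average this with respect to $\rho_t$, once over $x'\in(x,(1+\eps)x)$ and once over $x\in((1-\eps)x',x')$. The mean of $u$ over either interval tends to $u_b(t)$. So the lower and upper limits of $u$ lie between $(1-\eps)u_b(t)$ and $u_b(t)/(1-\eps)$. Let $\eps\to0$.
\end{proof}

\section{Some explicit examples}
Throughout this section $\ell=\infty$.

\subsection*{The entropy conditions at the boundary}
Take $\rho_0=\delta_0$, $u_0=0$ and $\rho_b=u_b=1$. Then $\rho_t=\delta_0+\one_{(0,t)}dx$, with $w=0$ at $x=0$ and $w=1$ elsewhere, is a generalized solution. The inflow passes through the point mass, and (O) fails only for $x=0$. Similarly, an atom injected into vacuum with positive velocity may split at once into two without violating (O). So uniqueness requires both (O) up to the boundary and (E) at the atoms of the inflow.

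\subsection*{Release of a point mass}
Let $\rho_0=1$, with $u_0=-2$ for $x<2$ and $u_0=0$ for $x>2$, and let $\rho_b=u_b=1$. Near the boundary this is the second example in \cite[Section~6]{NOSS}. We have $G=-\frac12(t-x)_+^2$, and $F=2-4t-2x$ for $t\ge1$ and $x\le2$. Moreover,
\[
g(t)=\tfrac32t^2\quad(t\le1),\qquad g(t)=4t-2-\tfrac12t^2\quad(t\ge1).
\]
Thus $J=g$ up to $t=4$, and $J=6$ afterwards. The point mass leaves the boundary at $t=4$ with velocity zero. Until it reaches $x=2$ it follows the curve $F+6=G$, that is, $t=4+x+2\sqrt{3x}$. With the potential $\min\{F,G\}$ it leaves only at $t_*=4+2\sqrt3$, and with positive velocity.

\subsection*{Failure of the entropy condition without the correction}
Keep these data, but let $u_b=\frac14$ and $\rho_b=16$ for $t>7$. All hypotheses of \cite{NOSS} hold. Since $\rho_bu_b^2=1$ as before, $g$ and $t_*>7$ are unchanged. Near $(0,t_*)$ the minimizer for $G$ is $\tau=t-4x$, and
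\[
G(x,t)=(4t-21)x-8x^2-\tfrac12t^2 .
\]
The solution of \cite{NOSS} has a point mass on the curve $F=G$, which is
\[
(4t-19)x-8x^2=\tfrac12t^2-4t+2 .
\]
This curve leaves $(0,t_*)$ with speed
\[
\frac{t_*-4}{4t_*-19}=\frac{2\sqrt3}{8\sqrt3-3}>\frac14 .
\]
To its left the velocity is $x/(t-\tau)=\frac14$. Hence $u(x-,t)<u(x,t)$ along the curve for a positive time, and the point mass emits gas. So \cite[Theorem~5.1]{NOSS} does not hold in the stated generality.

\subsection*{A boundary without memory}
Fix $\rho_b=u_b=1$. Let $\cS$ be the set of states $(\rho,u)$, where $\rho$ is a nonnegative Radon measure of compact support in $[0,\infty)$, $|u|\le1$ and $u(0)=0$. Velocities that agree $\rho$-almost everywhere are identified. The proof below transfers to \eqref{system} the non-uniqueness mechanism for one particle at a rigid obstacle, due to Schatzman \cite{Sch} and, for inelastic impacts, to Ballard \cite{Ballard}.

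\begin{theorem}\label{nogo}
There is no family of maps $S_t:\cS\to\cS$, $t\ge0$, with the following properties.
\begin{enumerate}[label={\rm(\alph*)}]
\item $S_{t+s}=S_tS_s$.
\item If the entropy solution starting from $\Sigma\in\cS$ has no mass at $x=0$ during $[0,t]$, then $S_t\Sigma$ is its state at time $t$.
\item Let $\Sigma_n=(\rho_n,u_n)$ and $\Sigma=(\rho,u)$ be states with uniformly bounded supports, and let $u_n^j\rho_n\to u^j\rho$ vaguely for $j=0,1,2$. Then the mass of $S_t\Sigma_n$ converges to that of $S_t\Sigma$ vaguely on $[0,\infty)$, and the momentum converges vaguely on $(0,\infty)$.
\end{enumerate}
\end{theorem}
\begin{proof}
\emph{Step 1: two polygons above a smooth function.} Let $t_k=2^{-k}$ and $p_k=2^{-k^2}$. For $k\ge5$ let $L_k$ be the affine function with $L_k(t_k)=p_k$ and $L_k(t_{k-2})=p_{k-2}$. Then
\[
0<L_{k+2}'<L_k'\le2^{5k-4}p_k .
\]
For $i=0,1$ define a convex function $J_i$ on $(0,t_4]$ by $J_i=L_k$ on $[t_k,t_{k-2}]$ for $k\equiv i\pmod2$. Let $\zeta$ be smooth and supported in $[-1,1]$, with $\zeta(0)=1$ and $0\le\zeta<1$ elsewhere. Put
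\[
g(t)=\sum_{k\ge5}\zeta\big(2^{5k}(t-t_k)\big)L_k(t).
\]
The terms have disjoint supports. On the support of the $k$th term, $|L_k-p_k|\le p_k/16$ and $L_{k+1}\ge p_{k-1}/6>2p_k$. Its $n$th derivative is $O(2^{5kn}p_k)$, so $g$ is smooth and vanishes to infinite order at $0$.

It follows that $0\le g\le J_i$ on $(0,t_4]$. Equality $g=J_i$ holds exactly at the points $t_k$ with $k\ge5$ and $k\equiv i$, and there $g'(t_k)=L_k'$. Multiplying all $L_k$ by one small constant, we may assume that
\[
|g''|\le\tfrac18,\qquad J_i'(t)\le\tfrac18t,\qquad J_i(t)\le\tfrac1{16}t^2 .
\]

\emph{Step 2: the corresponding states.} Let $L=L_k+\eps$ with $0\le\eps\le t_k^2/16$. For $t_k\le t\le\min(t_{k-2},t_4)$, the equation
\[
2t\sigma+g(t+\sigma)=L(t)
\]
has a unique solution $\sigma(t)\in[0,t/16]$. It vanishes exactly when $L(t)=g(t)$. Put $M=2t+g'(t+\sigma)\ge\frac74t$. Differentiation gives
\begin{equation}\label{speed}
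M\sigma'=L'-2\sigma-g'(t+\sigma),
\end{equation}
so $|\sigma'|\le\frac27$. With $\gamma=1+g''(t+\sigma)$, we also get
\begin{equation}\label{RH}
M'=(1-\sigma')+\gamma(1+\sigma'),\qquad (M\sigma')'=(1-\sigma')-\gamma(1+\sigma').
\end{equation}
Consider the state that has density $1$ and velocity $1$ on $(0,\sigma)$, density $1+g''(x+t)$ and velocity $-1$ on $(\sigma,1-t)$, and a point mass $M$ at $\sigma$. The point mass has velocity $\sigma'$ if $\sigma>0$, and velocity zero otherwise.

For $\eps>0$ we have $\sigma>0$, and \eqref{RH} is the balance of mass and momentum at the point mass. The velocity is nonincreasing in $x$ and the energy is continuous in time. So these states form an entropy solution with no mass at $x=0$. For $\eps=0$ and $k\equiv i$, denote the state by $\Sigma_i(t)$. This defines $\Sigma_i(t)\in\cS$ consistently for $0<t\le t_4$.

\emph{Step 3: the contradiction.} Suppose that $S_t$ exists, and let $k\equiv i$. Let $\eps\searrow0$ at the time $t_k$. By \eqref{speed} and $g'(t_k)=L_k'$, the velocity of the point mass tends to zero. So the states converge to $\Sigma_i(t_k)$ in the sense required in (c). By (b) and (c),
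\[
S_{t-t_k}\Sigma_i(t_k)=\Sigma_i(t)
\]
for $t_k\le t\le\min(t_{k-2},t_4)$. By (a), this extends to $t_k\le t\le t_4$.

As $k\to\infty$, the states $\Sigma_i(t_k)$ converge in the same sense to the state $\Sigma$ with density $1+g''$ on $(0,1)$ and velocity $-1$. This limit does not depend on $i$. Since $S_{t_5}\Sigma_i(t_k)=\Sigma_i(t_5+t_k)$, property (c) shows that $S_{t_5}\Sigma$ has the same mass distribution as $\Sigma_i(t_5)$, for both $i$. But $\Sigma_1(t_5)$ has an atom at $x=0$ and $\Sigma_0(t_5)$ does not.
\end{proof}

Both $\Sigma_0$ and $\Sigma_1$ describe a gas at a rigid, perfectly inelastic wall, with reaction $J_i''\ge0$, and they start from the same state. That boundary law therefore does not determine the motion. In the variables $(\rho,w)$, by contrast, Theorem~\ref{main} provides all three properties (a)--(c).

\end{document}
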